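\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{{\it Example}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{{\it Remark}}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\dzii}{{\mathsf{Chi}}}
\DeclareMathOperator{\paa}{{\mathsf{par}}}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\mm}{\mathcal M}
\newcommand*{\tcal}{\mathscr T}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\dzin}[2]{\dzii^{\langle#1\rangle}(#2)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\lambdab}{{\boldsymbol\lambda}}
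\newcommand*{\slam}{S_{\boldsymbol\lambda}}

\begin{document}

\title[Normal extensions by a reflection]
{Normal extensions of weighted shifts on directed trees
by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jab{\l}o\'nski--Jung--Stochel characterization of
bounded subnormal weighted shifts on directed trees is given
a short direct proof, with no restriction on the tree or on
the weights. A normal extension is written down as the
product of a reflection and a selfadjoint multiplication
operator. No general criterion for subnormality, no
quasinormal extension and no determinacy of moment sequences
is used. Embry's criterion is obtained by the same argument.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to simplify the proof of the
principal subnormality theorem in the memoir \cite{jjs}, in
which Jab{\l}o\'nski, Jung and Stochel introduced weighted
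shifts on directed trees. According to
\cite[Theorem 6.1.3]{jjs}, a bounded shift $\slam$ of this
kind is subnormal exactly when
$\{\|\slam^n e_u\|^2\}_{n=0}^\infty$ is a Stieltjes moment
sequence for each vertex $u$. This extends the
Berger--Gellar--Wallen criterion for classical weighted
shifts (cf.\ \cite{gw}) and underlies the treatment of
subnormality in \cite{jjs}.

The difficulty lies in producing a normal extension, and we
know of two earlier ways to do so. The proof in \cite{jjs}
quotes Lambert's theorem (cf.\ \cite{lam1}; see \cite{ss}
for noninjective operators). That theorem rests on Embry's
version \cite{emb} of the Halmos--Bram criterion
\cite{hal,bram}. Embry constructs a quasinormal extension,
which in turn has a normal extension by a theorem of Brown
\cite{bro}. The second way, which is the closest to ours,
goes back to Lambert's work \cite{lam2} on composition
operators. It was developed by Budzy\'nski, Jab{\l}o\'nski,
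Jung and Stochel \cite{bjjs1,bjjs2} and applied to trees in
\cite{bdjs} (see also \cite{bdp}). There a quasinormal
extension is built on an $L^2$ space from a consistent
system of measures, and Brown's theorem, or its unbounded
version, again supplies the last step.

We reach a normal operator in one step. Symmetrize the
representing measures by the substitution $x=\pm\sqrt s$,
and let $A$ be multiplication by $x$ on the orthogonal sum
of the resulting $L^2$ spaces. The vectors $Af$ and
$\slam f$ are orthogonal and of equal length, so the
reflection along their difference interchanges them; this is
Householder's device \cite{hou}. Our observation is that one
reflection $J$ does this for all $f$ at once and commutes
with $A^2$. Then $JA$ is a normal extension of $\slam$ (cf.\
Lemma \ref{refl}). We are not aware of an earlier occurrence
of this construction. The other ingredients are known, and
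are credited where they appear.

Section \ref{pre} contains the definitions. The theorem is
proved in Section \ref{sub} (cf.\ Theorem \ref{main}). Apart
from elementary Hilbert space and measure theory, the proof
uses only the spectral theorem and the scalar Stieltjes
theorem, and neither enters the passage from representing
measures to the normal extension. Section \ref{misc}, which
the proof does not need, gives an example and derives
Embry's criterion.

Throughout, $\zbb_+=\{0,1,2,\ldots\}$, Hilbert spaces are
complex, and $\ogr\hh$ is the algebra of bounded operators
on $\hh$.

\section{Prerequisites}\label{pre}
\subsection{Directed trees}
We follow the notation of \cite{jjs}. A {\em directed tree}
$\tcal=(V,E)$ is a connected directed graph without circuits
in which each vertex $v$ is the end of at most one edge
$(u,v)$. If this edge exists, we write $v\in V^\circ$ and
$u=\paa(v)$. The set $V$ may have any cardinality. The {\em
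weighted shift} on $\tcal$ with weights
$\lambdab=\{\lambda_v\}_{v\in V^\circ}\subseteq\cbb$ acts in
$\ell^2(V)$ by
\begin{align}\label{def}
(\slam f)(v)=
\begin{cases}
\lambda_v f(\paa(v)) & \text{if } v\in V^\circ,\\
0 & \text{otherwise.}
\end{cases}
\end{align}
Zero weights are allowed. Let $\{e_u\}_{u\in V}$ be the
standard orthonormal basis of $\ell^2(V)$. For $u\in V$ and
$n\in\zbb_+$, let $\dzin nu$ be the set of all $v$ for which
$\paa^n(v)$ is defined and equals $u$. For such $v$ put
$\lambda_{u\mid v}=\prod_{j=0}^{n-1}\lambda_{\paa^j(v)}$,
the empty product being $1$.

All that we need to know about trees is contained in the
following two identities (cf.\ \cite[Section 6.1]{jjs}).

\begin{lem}\label{pow}
If $\slam\in\ogr{\ell^2(V)}$ and $n\in\zbb_+$, then
\begin{align}
\slam^n e_u&=\sum_{v\in\dzin nu}\lambda_{u\mid v}\,e_v,
&& u\in V, \label{pow1}\\
\is{\slam^n f}{\slam^n g}
&=\sum_{u\in V}f(u)\overline{g(u)}\,\|\slam^n e_u\|^2,
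&& f,g\in\ell^2(V). \label{pow2}
\end{align}
\end{lem}

\begin{proof}
Iterating \eqref{def} gives \eqref{pow1}. The sets
$\dzin nu$, $u\in V$, are the fibres of $\paa^n$, so they
are disjoint. Hence the vectors $\slam^n e_u$, $u\in V$, are
orthogonal, and \eqref{pow2} follows from the continuity of
$\slam^n$.
\end{proof}

\subsection{Operators and moments}
An operator $S\in\ogr\hh$ is {\em subnormal} if it is the
restriction of a normal operator $N\in\ogr\kk$, where $\kk$
is a Hilbert space containing $\hh$ isometrically.

A real sequence $\{t_n\}_{n=0}^\infty$ is a {\em Hamburger}
(respectively, {\em Stieltjes}) {\em moment sequence} if
$t_n=\int s^n\D\mu(s)$ for all $n\in\zbb_+$ and some
positive Borel measure $\mu$ on $\rbb$ (respectively, on
$[0,\infty)$). It is {\em positive definite} if
$\sum_{k,l=0}^n t_{k+l}\alpha_k\overline{\alpha_l}\Ge0$ for
all $n\in\zbb_+$ and $\alpha_0,\ldots,\alpha_n\in\cbb$. The
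Stieltjes theorem (cf.\ \cite[Theorem 6.2.5]{bcr}) says that
positive definiteness of both $\{t_n\}_{n=0}^\infty$ and
$\{t_{n+1}\}_{n=0}^\infty$ makes $\{t_n\}_{n=0}^\infty$ a
Stieltjes moment sequence.

\section{Subnormality}\label{sub}
\subsection{A reflection}
We first construct the normal extension in an abstract
setting.

\begin{lem}\label{refl}
Let $\hh$ be a closed subspace of a Hilbert space $\kk$, let
$S\in\ogr\hh$, and let $A\in\ogr\kk$ be a selfadjoint
operator such that
\begin{align}\label{mom}
\is{A^{2n}f}{g}=\is{S^nf}{S^ng},\quad
\is{A^{2n+1}f}{g}=0,\qquad f,g\in\hh,\ n\in\zbb_+.
\end{align}
Let $P$ be the orthogonal projection of $\kk$ onto the
closed linear span $\mm$ of
\begin{align*}
\{A^{2n}(Af-Sf)\colon f\in\hh,\ n\in\zbb_+\}.
\end{align*}
Then $N=(I-2P)A$ is a normal extension of $S$.
\end{lem}

\begin{proof}
Put $J=I-2P$, so that $J=J^*$ and $J^2=I$. The space $\mm$
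is invariant for the selfadjoint operator $A^2$, so $J$
commutes with $A^2$. Therefore
\begin{align*}
NN^*=JA^2J=A^2=N^*N.
\end{align*}
By \eqref{mom}, for all $f,g\in\hh$ and $n\in\zbb_+$,
\begin{align*}
\is{A^{2n}(Af-Sf)}{Ag+Sg}
=\is{A^{2n+2}f}{g}-\is{A^{2n}Sf}{Sg}=0.
\end{align*}
Thus $Ag+Sg\perp\mm$, while $Ag-Sg\in\mm$. Applying $P$ to
the sum of these two vectors, we get $2PAg=Ag-Sg$, that is,
$Ng=Sg$.
\end{proof}

\subsection{The characterization}
We can now prove \cite[Theorem 6.1.3]{jjs} in full.

\begin{thm}\label{main}
Let $\tcal$ be any directed tree and let
$\slam\in\ogr{\ell^2(V)}$ be a weighted shift on it. Then
the following conditions are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] $\slam$ is subnormal,
\item[(ii)] for each $u\in V$,
$\big\{\sum_{v\in\dzin nu}|\lambda_{u\mid v}|^2
\big\}_{n=0}^\infty$ is a Stieltjes moment sequence,
\item[(iii)] for each $u\in V$,
$\{\|\slam^ne_u\|^2\}_{n=0}^\infty$ is a Stieltjes moment
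sequence,
\item[(iv)] for each $u\in V$,
$\{\|\slam^ne_u\|^2\}_{n=0}^\infty$ is a Hamburger moment
sequence,
\item[(v)] for each $u\in V$,
$\{\|\slam^ne_u\|^2\}_{n=0}^\infty$ is positive definite.
\end{enumerate}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i) Let $\mu_u$ be a measure on
$[0,\infty)$ with moments $\|\slam^ne_u\|^2$, and let
$\nu_u$ be the average of its images under the two maps
$s\mapsto\pm\sqrt s$. Then $\nu_u$ is a probability measure
on $\rbb$ and
\begin{align}\label{sym}
\int x^{2n}\D\nu_u(x)=\|\slam^ne_u\|^2,\quad
\int x^{2n+1}\D\nu_u(x)=0,\qquad n\in\zbb_+.
\end{align}
If $r>\|\slam\|$, then
$\nu_u(\{|x|\Ge r\})\Le(\|\slam\|/r)^{2n}\to0$ as
$n\to\infty$. Hence multiplication by $x$ is a bounded
selfadjoint operator $A$ on
$\kk=\bigoplus_{u\in V}L^2(\nu_u)$. Embed $\ell^2(V)$
isometrically in $\kk$ by regarding $f(u)$ as a constant
function in $L^2(\nu_u)$. Then
\begin{align*}
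\is{A^kf}{g}=\sum_{u\in V}f(u)\overline{g(u)}
\int x^k\D\nu_u(x),\qquad f,g\in\ell^2(V),\ k\in\zbb_+.
\end{align*}
By \eqref{sym} and \eqref{pow2}, this is \eqref{mom} for
$S=\slam$, and Lemma \ref{refl} gives (i).

(i)$\Rightarrow$(iii) If $N$ is a normal extension of
$\slam$, then $\|\slam^ne_u\|^2=\is{(N^*N)^ne_u}{e_u}$.
Apply the spectral theorem to the positive operator $N^*N$.

(ii)$\Leftrightarrow$(iii) By \eqref{pow1}, the two
sequences coincide.

(iii)$\Rightarrow$(iv)$\Rightarrow$(v) The first implication
is trivial. For the second, if $t_n=\int s^n\D\mu(s)$, then
$\sum_{k,l}t_{k+l}\alpha_k\overline{\alpha_l}
=\int|\sum_k\alpha_ks^k|^2\D\mu(s)\Ge0$.

(v)$\Rightarrow$(iii) Taking $f=g=\slam e_u$ in
\eqref{pow2}, we obtain
\begin{align*}
\|\slam^{n+1}e_u\|^2
=\sum_{v\in\dzin1u}|\lambda_v|^2\,\|\slam^ne_v\|^2,
\qquad n\in\zbb_+.
\end{align*}
So $\{\|\slam^{n+1}e_u\|^2\}_{n=0}^\infty$ is a sum of
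positive definite sequences, and is itself positive
definite. The Stieltjes theorem now yields (iii).
\end{proof}

\begin{rem}
Let us compare this with the method of
\cite{lam2,bjjs1,bjjs2,bdjs}, stripped of everything that
concerns unbounded operators or general measure spaces. That
method also starts from the measures $\mu_u$ and the bound
on their supports, and the idea of embedding $\ell^2(V)$ as
constants is taken from it. It then has four more steps:
\begin{enumerate}
\item[(a)] determinacy is used to prove the consistency
relation
$s\D\mu_u(s)=\sum_{v\in\dzin1u}|\lambda_v|^2\D\mu_v(s)$,
\item[(b)] $\slam$ is lifted to an operator $Q$ on
$\bigoplus_{u}L^2(\mu_u)$, which is shown to be well defined
and bounded,
\item[(c)] $Q^*Q$ is computed and shown to commute with $Q$,
\item[(d)] the space is enlarged again to extend $Q$ to a
normal operator, by Brown's theorem or by an operator matrix
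involving $(Q^*Q-QQ^*)^{1/2}$ (cf.\ \cite{mur}).
\end{enumerate}
Lemma \ref{refl} replaces all four. The shift is never
lifted, and measures at different vertices are never
compared. The only operators to be defined are a
multiplication and an orthogonal projection, and no polar
decomposition or operator square root is needed.
\end{rem}

\section{Miscellanea}\label{misc}
\subsection{An example}
In the simplest case the reflection reproduces a familiar
formula.

\begin{exa}
Let $S\in\ogr\hh$ be an isometry. Identify $\hh$ with the
first summand of $\kk=\hh\oplus\hh$ and put $A(f,g)=(g,f)$.
Then \eqref{mom} holds, $\mm=\{(-Sf,f)\colon f\in\hh\}$, and
\begin{align*}
P=\frac12\begin{bmatrix}SS^*&-S\\-S^*&I\end{bmatrix},
\qquad
N=\begin{bmatrix}S&I-SS^*\\0&S^*\end{bmatrix}.
\end{align*}
Up to a sign, $N$ is Halmos's unitary dilation of $S$ (cf.\
\cite{hal}).
\end{exa}

\subsection{Embry's criterion}
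The operator $A$ can also be obtained without measures, by
the usual construction for operator moment sequences (cf.\
\cite{szn}) and a known iteration of the Cauchy--Schwarz
inequality (cf.\ \cite{sza}). Lemma \ref{refl} then proves
the general criterion on which the argument of \cite{jjs}
depends.

\begin{pro}[Embry \cite{emb}]\label{embry}
An operator $S\in\ogr\hh$ is subnormal provided that
\begin{align}\label{em}
\sum_{k,l=0}^m\is{S^{k+l}f_k}{S^{k+l}f_l}\Ge0,
\qquad f_0,\ldots,f_m\in\hh,\ m\in\zbb_+.
\end{align}
\end{pro}

\begin{proof}
On the space of polynomials $p=\sum_kx^kf_k$ with
coefficients in $\hh$, define a Hermitian form by
\begin{align*}
[x^kf,x^lg]=
\begin{cases}
\is{S^nf}{S^ng} & \text{if } k+l=2n,\\
0 & \text{if } k+l \text{ is odd.}
\end{cases}
\end{align*}
It is nonnegative on even polynomials by \eqref{em}, and on
odd ones by \eqref{em} with $Sf_k$ in place of $f_k$. Even
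and odd polynomials are orthogonal, so the form is positive
semidefinite. Clearly $[xp,q]=[p,xq]$.

Fix $p$ and put $a_n=[x^np,x^np]$. Then
$a_n\Le c\|S\|^{2n}$ with $c=(\sum_k\|S\|^k\|f_k\|)^2$, and
the Cauchy--Schwarz inequality gives
$a_n^2\Le a_{n-1}a_{n+1}$ for $n\Ge1$. If $a_1>0$, it
follows that all $a_n$ are positive and that
$a_0(a_1/a_0)^n\Le a_n\Le c\|S\|^{2n}$ for all $n$. Hence in
every case $a_1\Le\|S\|^2a_0$. Therefore multiplication by
$x$ induces a bounded selfadjoint operator $A$ on the
Hilbert space $\kk$ obtained by factoring out the null
vectors and completing. The constant polynomials form an
isometric copy of $\hh$, and \eqref{mom} holds by
definition. Apply Lemma \ref{refl}.
\end{proof}

\begin{rem}
For $S=\slam$, the identity \eqref{pow2} turns the sum in
\eqref{em} into
\begin{align*}
\sum_{u\in V}\sum_{k,l=0}^m
\|\slam^{k+l}e_u\|^2f_k(u)\overline{f_l(u)}.
\end{align*}
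Thus the implication (v)$\Rightarrow$(i) of Theorem
\ref{main} can be proved without even the Stieltjes theorem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bcr} C. Berg, J. P. R. Christensen, P. Ressel,
{\em Harmonic analysis on semigroups}, Springer, 1984.

\bibitem{bram} J. Bram, Subnormal operators, {\em Duke Math.
J.} {\bf 22} (1955), 75--94.

\bibitem{bro} A. Brown, On a class of operators, {\em Proc.
Amer. Math. Soc.} {\bf 4} (1953), 723--728.

\bibitem{bdjs} P. Budzy\'nski, P. Dymek, Z. J.
Jab{\l}o\'nski, J. Stochel, Subnormal weighted shifts on
directed trees and composition operators in $L^2$ spaces
with non-densely defined powers, arXiv:1309.0689.

\bibitem{bdp} P. Budzy\'nski, P. Dymek, A. P{\l}aneta,
Quasinormal extensions of subnormal operator-weighted
composition operators in $\ell^2$-spaces, arXiv:1606.02476.

\bibitem{bjjs1} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B.
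Jung, J. Stochel, Unbounded subnormal composition operators
in $L^2$-spaces, {\em J. Funct. Anal.} {\bf 269} (2015),
2110--2164.

\bibitem{bjjs2} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B.
Jung, J. Stochel, {\em Unbounded weighted composition
operators in $L^2$-spaces}, Lecture Notes in Math. 2209,
Springer, 2018.

\bibitem{emb} M. R. Embry, A generalization of the
Halmos--Bram criterion for subnormality, {\em Acta Sci.
Math. (Szeged)} {\bf 35} (1973), 61--64.

\bibitem{gw} R. Gellar, L. J. Wallen, Subnormal weighted
shifts and the Halmos--Bram criterion, {\em Proc. Japan
Acad.} {\bf 46} (1970), 375--378.

\bibitem{hal} P. R. Halmos, Normal dilations and extensions
of operators, {\em Summa Brasil. Math.} {\bf 2} (1950),
125--134.

\bibitem{hou} A. S. Householder, Unitary triangularization
of a nonsymmetric matrix, {\em J. Assoc. Comput. Mach.}
{\bf 5} (1958), 339--342.

\bibitem{jjs} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel,
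Weighted shifts on directed trees, {\em Mem. Amer. Math.
Soc.} {\bf 216} (2012), no.\ 1017; arXiv:0911.3821.

\bibitem{lam1} A. Lambert, Subnormality and weighted shifts,
{\em J. London Math. Soc.} (2) {\bf 14} (1976), 476--480.

\bibitem{lam2} A. Lambert, Normal extensions of subnormal
composition operators, {\em Michigan Math. J.} {\bf 35}
(1988), 443--450.

\bibitem{mur} G. J. Murphy, Self-dual subnormal operators,
{\em Comment. Math. Univ. Carolin.} {\bf 23} (1982),
467--473.

\bibitem{ss} J. Stochel, F. H. Szafraniec, On normal
extensions of unbounded operators.\ II, {\em Acta Sci. Math.
(Szeged)} {\bf 53} (1989), 153--177.

\bibitem{sza} F. H. Szafraniec, Dilations on involution
semigroups, {\em Proc. Amer. Math. Soc.} {\bf 66} (1977),
30--32.

\bibitem{szn} B. Sz.-Nagy, A moment problem for self-adjoint
operators, {\em Acta Math. Acad. Sci. Hungar.} {\bf 3}
(1952), 285--293.

\end{thebibliography}
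\end{document}
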